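\documentclass[12pt]{amsart}
\usepackage{times}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\Mtil}{\widetilde{M}}
\newcommand{\Btil}{\widetilde{B}}
\newcommand{\gtil}{\widetilde{g}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\numberwithin{equation}{section}

\title[Positive macroscopic scalar curvature on every manifold]{Positive macroscopic scalar curvature in the doubling sense on every manifold}
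\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Balacheff and Karam measure scalar curvature at scale $R$ by comparing the volumes of concentric balls of radii $R$ and $R/2$, and prove a non-sharp version of Schoen's conjecture for $R\geq 1$. We show that their theorem has no extension to all radii, because positivity of this curvature is topologically unobstructed. More generally, every closed manifold of dimension at least three carries a Riemannian metric whose universal cover satisfies the strict Bishop--Gromov inequality, at every center, along any prescribed finite set of radii. For hyperbolic manifolds we then determine how the optimal volume threshold behaves: it has order $R^n$ for small $R$, and tends to the hyperbolic volume for large $R$.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{BK}, F.~Balacheff and S.~Karam found a constant $\alpha_n>0$ with the following property. Whenever a closed Riemannian $n$-manifold satisfies $\vol(M,g)<\alpha_n\|M\|$, where $\|M\|$ is its simplicial volume, one has
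\begin{equation}\label{eq:BK}
\max_{y\in\Mtil}\frac{|\Btil(y,R)|}{|\Btil(y,R/2)|}>\frac{V_{hyp}(R)}{V_{hyp}(R/2)}
\end{equation}
for every $R\geq1$. In this formula $|\Btil(y,R)|$ stands for the volume of a ball in the Riemannian universal cover, and $V_{hyp}(R)$ for that of a ball in $\HH^n$. The link with scalar curvature is provided by the quantity
$$
\Scal_R(y):=\frac{8(n+2)}{R^2}\left(1-\frac{|\Btil(y,R)|}{2^n|\Btil(y,R/2)|}\right),
$$
which converges to $\Scal_g(y)$ as $R\to0$. We call it the \emph{macroscopic scalar curvature in the doubling sense}. According to a conjecture of R.~Schoen \cite{Sch89}, a hyperbolic metric has least volume among the metrics with $\Scal_g\geq-n(n-1)$. Balacheff and Karam point out that an analog of their theorem for small radii would give this conjecture up to a constant, and that their method breaks down there. This raises the following problem.

\begin{question}\label{q:main}
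Is there a constant $\alpha_n>0$ such that $\vol(M,g)<\alpha_n\|M\|$ implies \eqref{eq:BK} for every $R>0$?
\end{question}

There are good reasons to expect a positive answer. Schoen's conjecture up to a constant is now a consequence of the inequality $\int_M(\Scal_g^-)^{n/2}\geq a_n\|M\|$ obtained for $n\geq3$ in \cite{OAI}; see also \cite{MWXYZ} for a vanishing theorem in the spin case. So for a suitable $\alpha_n$, inequality \eqref{eq:BK} holds both for $R\geq1$ and for all $R$ below a threshold depending on $g$. Moreover, topological obstructions abound for the parallel notion of L.~Guth \cite{Gu11}, which uses the volume of a single ball. Guth conjectured that on a closed hyperbolic manifold, a metric of less than hyperbolic volume has at each radius a ball of more than hyperbolic volume in its universal cover. Non-sharp forms of this statement are proved in \cite{Gu11,Kar15,BS21,Sab22,Alp,Zh26}. For surfaces, Chodosh and Vikman \cite{CV26} have proved it in full, together with its flat counterpart, the generalized Geroch conjecture.

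Our main result shows that the doubling notion behaves in the opposite way.

\begin{theorem}\label{th:main}
Let $n\geq3$, $\eta>0$ and $0<r_1<\dots<r_N$. There is a constant $\delta>0$, depending only on these data, with the following property. For every closed Riemannian $n$-manifold $(M,g_0)$ and every sufficiently small $R>0$, there exists a smooth Riemannian metric $g\geq g_0$ with $\vol(M,g)\leq(1+\eta)\vol(M,g_0)$ such that
$$
\frac{|\Btil(y,r_{k+1}R)|}{r_{k+1}^n}\leq(1-\delta)\,\frac{|\Btil(y,r_kR)|}{r_k^n}
$$
for all $y\in\Mtil$ and all $1\leq k<N$.
\end{theorem}

Thus no finite collection of Bishop--Gromov inequalities restricts the topology of a manifold, even if they are strict and hold at every center. Taking two radii and rescaling, we obtain a negative answer to Question~\ref{q:main} in each dimension $n\geq3$, and on each manifold with non-zero simplicial volume.

\begin{corollary}\label{cor:main}
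For $n\geq3$ there is $c_n>0$ such that every closed $n$-manifold $M$ carries, for every $R>0$, a Riemannian metric with
$$
\Scal_R\geq\frac{c_n}{R^2}\quad\text{everywhere}\qquad\text{and}\qquad\vol(M,g)\leq C_MR^n,
$$
where $C_M$ depends only on $M$. For this metric the left side of \eqref{eq:BK} is less than $2^n$, so \eqref{eq:BK} fails.
\end{corollary}

The corollary applies to tori and to hyperbolic manifolds, which have no metric of positive scalar curvature \cite{SY79,GL83}. In particular the doubling version of the generalized Geroch conjecture is false already on $T^3$. In high dimension the defect can be exponentially large.

\begin{theorem}\label{th:product}
There is a universal constant $c>0$ such that every product $M^n$ of closed $3$-manifolds carries a Riemannian metric with
$$
|\Btil(y,1)|\leq2^{(1-c)n}\,|\Btil(y,1/2)|\qquad\text{for all }y\in\Mtil.
$$
\end{theorem}

This covers the tori $T^{3k}$, and also products of hyperbolic $3$-manifolds, whose simplicial volume is positive.

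We can now say what the correct form of the Balacheff--Karam theorem is at both ends of the range of radii. For a closed hyperbolic manifold $M$, let $\beta_M(R)$ be the infimum of $\vol(M,g)/\vol(M,hyp)$ over the metrics $g$ for which \eqref{eq:BK} fails at the radius $R$.

\begin{theorem}\label{th:constant}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq3$. There are positive constants $c'_n$, $C'_n$ and $C'_M$ such that
$$
c'_nR^n\leq\beta_M(R)\leq C'_MR^n\quad\text{for }R\leq1,\qquad
1-C'_n\frac{\log R}{R}\leq\beta_M(R)\leq1\quad\text{for }R\geq2.
$$
\end{theorem}

The new part of this statement is the upper bound for small $R$. It shows that the factor $R^n$ lost by the smoothing technique is not a defect of the method. The lower bounds come from a routine combination of the truncated kernel of Gromov \cite{Gro82}, as used in \cite{BK}, with the work of Besson, Courtois and Gallot \cite{BCG95}.

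Let us state the limits of these results. They do not decide Guth's conjecture or the generalized Geroch conjecture in their usual form, and they leave Question~\ref{q:main} open for surfaces.

The main ingredient of the proof is a resonance. We cut a few conical bands out of the Euclidean ball and let the slopes of two of them oscillate with the base point. This gives periodic Finsler metrics on $\R^n$ whose distance function is explicit. When the edges of the bands of a ball lie at heights which are multiples of the period, the oscillation wrinkles the bands without moving their edges. For $n\geq3$ the volume of an $(n-1)$-dimensional disk is a strictly convex function of its radius, so the wrinkles add volume, by an amount of order $r^{n-2}$. Hence the quotient of the volume by $r^n$ decreases from one resonant radius to the next. By Dirichlet's theorem, finitely many radii can be made nearly resonant at once.

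The remaining ingredients are classical in spirit. Describing a periodic distance by functions that are linear up to a periodic term is an idea we take from Burago and Ivanov \cite{BI95}. We transplant the models to a manifold by superposing localized oscillations, as in the work of Nash \cite{Nash54}; the resulting flexibility is reminiscent of Lohkamp's $h$-principles \cite{Loh95}. Finally we pass from Finsler to Riemannian metrics with thin tubes, a folklore device related to \cite{Cas92,FO95}.

Section~\ref{sec:models} introduces the Finsler models and computes the volume of their balls. Section~\ref{sec:gluing} glues them and approximates the result by Riemannian metrics. The statements above are proved in Section~\ref{sec:proofs}.

\section{Finsler metrics with explicit balls}\label{sec:models}

In this paper a \emph{Finsler metric} is a continuous function on the tangent bundle whose restriction to each tangent space is a symmetric norm. Its distance is the infimum of the lengths of piecewise $C^1$ curves. Balls are closed, and $\omega_k$ is the volume of the Euclidean unit ball of $\R^k$. Throughout this section we fix $n\geq3$, an angle $\gamma\in(0,1/10)$, an integer $m_0\geq1$ and radii $r_1<\dots<r_N$.

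\subsection{Cutting the Euclidean ball near an axis}

We work in the quadrant $\{(\rho,z):\rho,z\geq0\}$. Consider the two points
$$
A_0=(\sin(\gamma/2),\cos(\gamma/2)),\qquad A_4=(\sin\gamma,\cos\gamma)
$$
of the unit circle. Join them by the arc of a circle of radius $2$ that lies between their chord and the unit circle. Let $A_j=(\rho_j,c_j)$, $0\leq j\leq4$, be equally spaced points on this arc. They form a strictly convex chain, the points $A_1,A_2,A_3$ lie in the open unit disk, and
$$
\rho_0<\dots<\rho_4,\qquad c_0>\dots>c_4.
$$
For $1\leq j\leq4$ the line through $A_{j-1}$ and $A_j$ has an equation $p_j\rho+q_jz=1$, and by convexity
$$
0<p_1<\dots<p_4,\qquad q_1>\dots>q_4>0.
$$

Set $b_1=b_4=0$ and choose $(b_2,b_3)\neq(0,0)$ so that
\begin{equation}\label{eq:balance}
b_2(\rho_2^{n-2}-\rho_1^{n-2})+b_3(\rho_3^{n-2}-\rho_2^{n-2})=0.
\end{equation}
For $\tau\in[-1,1]$ define
$$
L_j^\tau(\rho,z)=p_j\rho+(q_j+\tau p_jb_j)z,\qquad P^\tau=\max_{1\leq j\leq4}L_j^\tau.
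$$
For $j=1,2,3$, let $\lambda_j(\tau)$ be the value of $\rho/z$ at which $L_j^\tau=L_{j+1}^\tau$. Since the coefficients $p_j$ do not depend on $\tau$, the function $\lambda_j$ is \emph{affine} in $\tau$. Let $\lambda_0=\rho_0/c_0$ and $\lambda_4=\rho_4/c_4$, regarded as constant functions of $\tau$, and let $S$ be the open sector $\{\lambda_0<\rho/z<\lambda_4\}$.

\begin{lemma}\label{lem:profile}
After multiplying $(b_2,b_3)$ by a small positive number, the following properties hold for all $\tau\in[-1,1]$.
\begin{enumerate}
\item[(a)] The numbers $q_j/p_j+\tau b_j$ are positive and strictly decreasing in $j$.
\item[(b)] We have $\lambda_0<\lambda_1(\tau)<\lambda_2(\tau)<\lambda_3(\tau)<\lambda_4$, and $P^\tau=L_j^\tau$ wherever $\lambda_{j-1}(\tau)\leq\rho/z\leq\lambda_j(\tau)$. Outside $S$ we have $P^\tau=P^0$.
\item[(c)] The function $P^\tau$ is at least $\sqrt{\rho^2+z^2}$ on $\overline S$, at most $\sqrt{\rho^2+z^2}$ outside $S$, and at most $(1+\gamma)\sqrt{\rho^2+z^2}$ everywhere.
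\end{enumerate}
\end{lemma}

\begin{proof}
Property (a) and the inequalities in (b) hold for $b=0$ and are open conditions. As the $p_j$ increase, they imply the description of $P^\tau$ in (b). Outside $S$ the maximum is $L_1^\tau$ or $L_4^\tau$, and these do not depend on $\tau$.

For (c), the function $L_j^\tau(\lambda,1)-\sqrt{1+\lambda^2}$ is concave in $\lambda$. The difference $P^\tau(\lambda,1)-\sqrt{1+\lambda^2}$ vanishes at $\lambda_0$ and $\lambda_4$. For small $b$ it is positive at the three interior breakpoints, because $A_1,A_2,A_3$ lie in the open disk. By concavity it is nonnegative on $[\lambda_0,\lambda_4]$ and nonpositive elsewhere. Finally the chain stays at distance at least $\cos(\gamma/4)>(1+\gamma)^{-1}$ from the origin, which gives the last bound for small $b$.
\end{proof}

We fix such a vector $b$. For a unit vector $\nu\in\R^n$ put
$$
P_\nu^\tau(v)=P^\tau\big(|v-\langle v,\nu\rangle\nu|,\,|\langle v,\nu\rangle|\big).
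$$
By (a) this is a norm on $\R^n$. Let $C_\nu$ be the open cone of vectors $v$ for which the argument of $P^\tau$ lies in $S$. Its elements make an angle less than $\gamma$ with $\nu$ or $-\nu$.

\subsection{The models and their distance}

\begin{definition}
A datum consists of an integer $m\leq m_0$ and, for $1\leq i\leq m$, of a unit vector $\nu_i\in\R^n$, two numbers $s_i,\chi_i\in[0,1]$ and a phase $\theta_i\in\R/2\pi\Z$, subject to the following conditions:
\begin{itemize}
\item the lines $\R\nu_i$ make pairwise angles at least $3\gamma$;
\item $s_i=1$ whenever $\chi_i>0$;
\item $\max_i\chi_i=1$.
\end{itemize}
Given a frequency $\ell\geq1$, put $\tau_i(t)=\chi_i\cos(\theta_i+\ell t)$. The model attached to the datum is the Finsler metric on $\R^n$ given by
$$
F(x,v)=\max\Big\{|v|,\ \max_i\,s_iP_{\nu_i}^{\tau_i(\langle x,\nu_i\rangle)}(v)\Big\}.
$$
\end{definition}

The set of data is compact. Call an index $i$ \emph{active} if $\chi_i>0$. The cones $\overline{C_{\nu_i}}$ meet only at the origin, so Lemma~\ref{lem:profile} gives two facts.
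\begin{itemize}
\item If $i$ is active and $v\in\overline{C_{\nu_i}}$, then $F(x,v)=P_{\nu_i}^{\tau_i(\langle x,\nu_i\rangle)}(v)$.
\item If $v$ lies in no cone $C_{\nu_i}$ with $i$ active, then $F(x,v)$ equals the fixed norm $\max\{|v|,\max_is_iP^0_{\nu_i}(v)\}$.
\end{itemize}
Denote by $K$ the unit ball of this fixed norm. Let $\bar\tau_i(x)$ be the mean value of $\tau_i$ on the segment from $0$ to $\langle x,\nu_i\rangle$, or $\tau_i(0)$ if this segment is a point.

\begin{proposition}\label{prop:distance}
For every $x\in\R^n$,
\begin{equation}\label{eq:distance}
d_F(0,x)=\max\Big\{|x|,\ \max_i\,s_iP_{\nu_i}^{\bar\tau_i(x)}(x)\Big\}.
\end{equation}
\end{proposition}

\begin{proof}
Take a curve from $0$ to $x$. Its length is at least $|x|$. Fix $i$ and $j$, and split the curve into its component $\zeta$ along $\nu_i$ and its component $\xi$ orthogonal to $\nu_i$. Since $q_j+\tau p_jb_j>0$, its length is at least
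$$
s_i\int\Big(p_j|\dot\xi|+\big(q_j+\tau_i(\zeta)p_jb_j\big)|\dot\zeta|\Big)
\geq s_i\Big(p_j|x-\langle x,\nu_i\rangle\nu_i|+\big(q_j+\bar\tau_i(x)p_jb_j\big)|\langle x,\nu_i\rangle|\Big).
$$
This proves that $d_F(0,x)$ is at least the right side of \eqref{eq:distance}.

If $x$ lies in no cone $C_{\nu_i}$ with $i$ active, the straight segment achieves this bound. Suppose now that $x\in C_{\nu_i}$ with $i$ active. Changing the signs of $\nu_i$ and $\theta_i$ if necessary, write $x=z\nu_i+\rho e$ with $z,\rho>0$ and $e$ a unit vector orthogonal to $\nu_i$. Put $\bar\tau=\bar\tau_i(x)$, and choose $j$ and $\kappa\in[0,1]$ such that
$$
\rho/z=(1-\kappa)\lambda_{j-1}(\bar\tau)+\kappa\lambda_j(\bar\tau).
$$
Consider the curve starting at $0$ whose velocity at time $t\in[0,z]$ is $\nu_i+\lambda(t)e$, where
$$
\lambda(t)=(1-\kappa)\lambda_{j-1}(\tau_i(t))+\kappa\lambda_j(\tau_i(t)).
$$
As $\lambda_{j-1}$ and $\lambda_j$ are affine, $\int_0^z\lambda(t)\,dt=\rho$, so the curve ends at $x$. By Lemma~\ref{lem:profile}(b), its speed is $L_j^{\tau_i(t)}(\lambda(t),1)$. Its length is therefore $L_j^{\bar\tau}(\rho,z)=P_{\nu_i}^{\bar\tau}(x)$.
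\end{proof}

Let $V(r)$ be the Lebesgue measure of the ball $B_F(0,r)$. By \eqref{eq:distance} and Lemma~\ref{lem:profile}(a), the function $d_F(0,\cdot)$ is strictly increasing along rays, so spheres have measure zero. It also depends continuously on the datum. Hence, for fixed $\ell$, the volume $V(r)$ is jointly continuous in $r$ and in the datum.

\subsection{Volume of balls at resonant radii}

Here is the main computation. Set
$$
a=\omega_{n-1}\binom{n-1}{2}\sum_{j=2}^3b_j^2\int_{c_j}^{c_{j-1}}\Big(\frac{1-q_jz}{p_j}\Big)^{n-3}dz .
$$
This number is positive because $n\geq3$.

\begin{proposition}\label{prop:volume}
Let $r\in\{r_1,\dots,r_N\}$ and $\epsilon\in[0,1]$. Suppose that $\ell$ is large and that
\begin{equation}\label{eq:resonance}
\dist(\ell rc_j,2\pi\Z)\leq\epsilon\qquad\text{for }j=1,2,3.
\end{equation}
Then
$$
V(r)=|K|\,r^n+\frac{a\,r^{n-2}}{\ell^2}\sum_i\chi_i^2(1+2\sin^2\theta_i)+O\Big(\frac{\epsilon}{\ell^2}+\frac1{\ell^3}\Big).
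$$
The lower bound on $\ell$ and the implicit constant do not depend on $\epsilon$ or on the datum.
\end{proposition}

\begin{proof}
For an active index $i$, put
$$
E_i=\{x:P_{\nu_i}^{\bar\tau_i(x)}(x)\leq r\},\qquad E_i^0=\{x:P_{\nu_i}^0(x)\leq r\}.
$$
These two sets agree outside $C_{\nu_i}$. Inside $C_{\nu_i}$ they agree with $B_F(0,r)$ and $rK$ respectively. Outside all the active cones, $B_F(0,r)$ agrees with $rK$. Consequently
$$
V(r)-|K|r^n=\sum_{i\text{ active}}\big(|E_i|-|E_i^0|\big).
$$
We compute one term and drop the index $i$.

The set $E$ is a solid of revolution around $\R\nu$. For $z\geq0$, its section at height $\pm z$ is the disk of radius $\min_j\big(h_j(z)-b_jw_\pm(z)\big)$, and is empty when this number is negative. Here
$$
h_j(z)=\frac{r-q_jz}{p_j},\qquad
w_\pm(z)=\chi\int_0^z\cos(\theta\pm\ell t)\,dt=\pm\frac\chi\ell\big(\sin(\theta\pm\ell z)-\sin\theta\big).
$$
The same description with $w_\pm=0$ applies to $E^0$. Observe that $|w_\pm|\leq2/\ell$ and $|w_\pm'|\leq1$. By \eqref{eq:resonance} we also have $|w_\pm(rc_j)|\leq\epsilon/\ell$ for $j=1,2,3$.

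For these values of $j$, consider the difference
$$
(h_j-b_jw_\pm)-(h_{j+1}-b_{j+1}w_\pm).
$$
By Lemma~\ref{lem:profile}(a), its derivative lies between two negative constants. Since $h_j(rc_j)=h_{j+1}(rc_j)=r\rho_j$, its value at $rc_j$ is $O(\epsilon/\ell)$. So it has a single zero $z_j=rc_j+O(\epsilon/\ell)$, and $z_3<z_2<z_1$ for large $\ell$. The minimum defining the radius is thus attained by the indices $4,3,2,1$ in turn as $z$ crosses $z_3,z_2,z_1$. Between $z_j$ and $rc_j$ the two competing radii differ by $O(\epsilon/\ell)$. We may therefore replace $z_j$ by $rc_j$ in the volume integral, at a cost $O(\epsilon^2/\ell^2)$. As $b_1=b_4=0$, we get
\begin{equation}\label{eq:bands}
|E|-|E^0|=\omega_{n-1}\sum_{j=2}^3\sum_\pm\int_{rc_j}^{rc_{j-1}}\Big((h_j-b_jw_\pm)^{n-1}-h_j^{n-1}\Big)dz+O\Big(\frac{\epsilon^2}{\ell^2}\Big).
\end{equation}
Now expand in powers of $w_\pm$. The terms of degree at least three contribute $O(\ell^{-3})$.

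For the linear term, we have $w_++w_-=\frac{2\chi}{\ell}\cos\theta\,\sin\ell z$. Two integrations by parts and \eqref{eq:resonance} give
$$
\int_{rc_j}^{rc_{j-1}}h_j^{n-2}\sin\ell z\,dz=\frac{r^{n-2}}{\ell}\big(\rho_j^{n-2}-\rho_{j-1}^{n-2}\big)+O\Big(\frac\epsilon\ell+\frac1{\ell^2}\Big).
$$
After multiplication by $b_j$ and summation over $j$, the leading terms cancel by \eqref{eq:balance}. So the linear term of \eqref{eq:bands} is $O(\epsilon\ell^{-2}+\ell^{-3})$.

For the quadratic term, $\ell^2(w_+^2+w_-^2)$ is a trigonometric polynomial in $\ell z$ with bounded coefficients and with constant term $\chi^2(1+2\sin^2\theta)$. Its other terms contribute $O(1/\ell)$ when integrated against $h_j^{n-3}$. Since
$$
\int_{rc_j}^{rc_{j-1}}h_j^{n-3}\,dz=r^{n-2}\int_{c_j}^{c_{j-1}}\Big(\frac{1-q_jz}{p_j}\Big)^{n-3}dz,
$$
the quadratic term of \eqref{eq:bands} equals $a\,r^{n-2}\ell^{-2}\chi^2(1+2\sin^2\theta)+O(\ell^{-3})$.
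\end{proof}

\begin{remark}
When $n=3$ and $\epsilon=0$, each step above is an identity and there is no error term: at resonant radii, $V(r)$ is $|K|r^3$ plus a positive multiple of $r$.
\end{remark}

\begin{corollary}\label{cor:model}
There exist $\ell\geq1$, $\mu\in(0,r_1/2)$ and $\delta\in(0,1/3)$ such that, for every datum and every $1\leq k<N$,
$$
\frac{V(r_{k+1}+\mu)}{r_{k+1}^n}\leq(1-3\delta)\frac{V(r_k-2\mu)}{r_k^n}.
$$
\end{corollary}

\begin{proof}
Let $\epsilon>0$. By Dirichlet's simultaneous approximation theorem, there are arbitrarily large $\ell$ for which \eqref{eq:resonance} holds for all the radii $r_1,\dots,r_N$. Some $\chi_i$ equals $1$, so Proposition~\ref{prop:volume} gives
$$
\frac{V(r_k)}{r_k^n}-\frac{V(r_{k+1})}{r_{k+1}^n}\geq\frac1{\ell^2}\left(a\Big(\frac1{r_k^2}-\frac1{r_{k+1}^2}\Big)-C\Big(\epsilon+\frac1\ell\Big)\right).
$$
Choose $\epsilon$ small and then $\ell$ large, so that the right side is positive for all $k$. With $\ell$ fixed, the continuity of $V$ and the compactness of the set of data provide $\mu$ and $\delta$.
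\end{proof}

\section{From the models to Riemannian metrics}\label{sec:gluing}

Let $(M,g_0)$ be a closed Riemannian manifold of dimension $n\geq3$. We write $|v|$ for the $g_0$-norm of a vector and $|A|_0$ for the $g_0$-volume of a set.

\subsection{Gluing the models}

In general no single direction of oscillation is available on the whole of $M$. We use several local ones, which act on disjoint parts of the unit sphere.

\begin{lemma}\label{lem:patches}
There are constants $m_0$ and $\gamma_0>0$, depending only on $n$, with the following property. There exist finitely many open sets $U_i\subset M$, smooth functions $z_i:U_i\to\R$ with $|\nabla z_i|=1$, and continuous functions $s_i,\chi_i:M\to[0,1]$ with compact support in $U_i$, such that:
\begin{enumerate}
\item[(a)] $s_i=1$ on the support of $\chi_i$, and $\max_i\chi_i=1$ at every point;
\item[(b)] each point belongs to at most $m_0$ of the sets $U_i$;
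\item[(c)] for $i\neq i'$, the lines spanned by $\nabla z_i$ and $\nabla z_{i'}$ make an angle at least $\gamma_0$ on $U_i\cap U_{i'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a maximal $\varepsilon$-separated set $\{y_i\}$ and put $U_i=B(y_i,4\varepsilon)$. Choose $\chi_i$ equal to $1$ on $B(y_i,\varepsilon)$ and supported in $B(y_i,2\varepsilon)$. Choose $s_i$ equal to $1$ on $B(y_i,2\varepsilon)$ and supported in $B(y_i,3\varepsilon)$. This gives (a). For small $\varepsilon$, a comparison of volumes shows that each $U_i$ meets at most $m_0=20^n$ of these sets, which gives (b).

Pick $\gamma_0$ such that, given any $m_0$ lines in $\R^n$, some line makes an angle at least $2\gamma_0$ with all of them. Let $\iota$ be the injectivity radius of $g_0$. The function $z_i$ will be the distance to a point $o_i$ with $d(o_i,y_i)=\iota/2$. For small $\varepsilon$ such a function is smooth on $B(y_i,12\varepsilon)$, with Hessian bounded independently of $\varepsilon$. Choose the points $o_i$ successively, in such a way that at $y_i$ the line spanned by $\nabla z_i$ makes an angle at least $2\gamma_0$ with the gradients of the earlier functions $z_{i'}$ for which $U_{i'}$ meets $U_i$. These angles vary by $O(\varepsilon)$ on $U_i$, so (c) holds for small $\varepsilon$.
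\end{proof}

Fix $\gamma<\min(1/10,\gamma_0/3)$ and radii $r_1<\dots<r_N$. Let $\ell,\mu,\delta$ be the constants of Corollary~\ref{cor:model}; they do not depend on $(M,g_0)$. For $R>0$ define a Finsler metric on $M$ by
$$
F_R(y,v)=\max\Big\{|v|,\ \max_i\,s_i(y)\,P_{\nabla z_i(y)}^{\,\chi_i(y)\cos(\ell z_i(y)/R)}(v)\Big\},
$$
where the $i$-th term is zero outside $U_i$. By Lemma~\ref{lem:profile}(c),
\begin{equation}\label{eq:pinch}
|v|\leq F_R(y,v)\leq(1+\gamma)|v|.
\end{equation}

\begin{proposition}\label{prop:finsler}
For all sufficiently small $R$, all $y\in M$ and all $1\leq k<N$,
$$
\frac{|B_{F_R}(y,r_{k+1}R)|_0}{r_{k+1}^n}\leq(1-2\delta)\frac{|B_{F_R}(y,(r_k-\mu)R)|_0}{r_k^n}.
$$
\end{proposition}

\begin{proof}
Fix $y$ and identify $T_yM$ with $\R^n$. The indices $i$ with $s_i(y)>0$ define a datum
$$
\nu_i=\nabla z_i(y),\qquad s_i=s_i(y),\qquad\chi_i=\chi_i(y),\qquad\theta_i=\ell z_i(y)/R,
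$$
by Lemma~\ref{lem:patches}. Let $F$ be the corresponding model. We compare it with $F_R$ in the chart $x\mapsto\exp_y(Rx)$, $|x|\leq2r_N$. All the estimates below are uniform in $y$ as $R\to0$.

For the indices just selected we have
$$
\ell z_i(\exp_y(Rx))/R=\theta_i+\ell\langle x,\nu_i\rangle+O(R),
$$
while $s_i$, $\chi_i$ and $\nabla z_i$ vary by $o(1)$ on the chart. For the other indices $s_i=o(1)$ on the chart, so they do not contribute to the maximum defining $F_R$. Hence the pull-back of $F_R$ is $(1+o(1))RF$. The pull-back of the volume of $g_0$ is $(1+o(1))R^n$ times Lebesgue measure.

By \eqref{eq:pinch}, curves issuing from $y$ of $F_R$-length less than $2r_NR$ remain in the chart. It follows that for small $R$
\begin{align*}
|B_{F_R}(y,r_{k+1}R)|_0&\leq(1+o(1))R^n\,V(r_{k+1}+\mu),\\
|B_{F_R}(y,(r_k-\mu)R)|_0&\geq(1-o(1))R^n\,V(r_k-2\mu).
\end{align*}
We conclude with Corollary~\ref{cor:model}.
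\end{proof}

\subsection{Riemannian approximation}

Thin tubes allow one to prescribe distances and volume almost independently. We include a proof of the precise statement needed.

\begin{lemma}\label{lem:tubes}
Let $F$ be a Finsler metric on $M$ with $|v|\leq F(v)\leq\Lambda|v|$. For every $\epsilon>0$ there is a smooth Riemannian metric $g$ on $M$ such that:
\begin{enumerate}
\item[(a)] $g(v,v)\geq F(v)^2$ for all $v$;
\item[(b)] $d_g\leq d_F+\epsilon$ on $M\times M$;
\item[(c)] $\big|\vol_g(A)-\Lambda^n|A|_0\big|\leq\epsilon$ for every measurable $A\subset M$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $\kappa\in(0,1)$ such that $((1+\kappa)^2-1)\operatorname{diam}(M,d_F)<\epsilon/2$, and put $L=\Lambda\sqrt{8+1/\kappa}$. Let $\sigma>0$ be small, and take a finite set which is $\sigma$-dense for $g_0$. Join each pair of distinct points of this set by a smooth immersed arc whose $F$-length exceeds their $F$-distance by at most $\sigma$. Since $n\geq3$, a $C^1$-small perturbation makes these arcs embedded and pairwise disjoint. We may assume that it moves the endpoints and changes the lengths by at most $\sigma$.

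Extend the unit tangent vectors of the arcs to a smooth unit vector field $e$ on a neighborhood $W$ of their union. Choose a smooth function $\phi$ on $W$ with $F(e)\leq\phi\leq(1+\kappa)F(e)$. Writing $v^\perp$ for the component of $v$ orthogonal to $e$, set
$$
Q(v)=(1+\kappa)\phi^2\langle v,e\rangle^2+(1+1/\kappa)\Lambda^2|v^\perp|^2.
$$
The triangle inequality gives $F(v)\leq\phi|\langle v,e\rangle|+\Lambda|v^\perp|$. Therefore $F^2\leq Q\leq L^2g_0$. Let $\psi:M\to[0,1]$ be a smooth function supported in $W$ and equal to $1$ on the arcs, and define
$$
g=\psi Q+(1-\psi)\Lambda^2g_0.
$$
Then $F^2\leq g\leq L^2g_0$, which proves (a).

The $g$-length of each arc is at most $(1+\kappa)^2$ times its $F$-length. Two points $x,y\in M$ either are within $g_0$-distance $2\sigma$ of each other, or are within $g_0$-distance $2\sigma$ of the two endpoints of the arc attached to their nearest points in the finite set. In both cases
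$$
d_g(x,y)\leq4L\sigma+(1+\kappa)^2\big(d_F(x,y)+2\Lambda\sigma+2\sigma\big).
$$
As $L$ does not depend on $\sigma$, we obtain (b) for small $\sigma$. Finally $g=\Lambda^2g_0$ outside $W$, and $W$ can be chosen with arbitrarily small $g_0$-volume. This gives (c).
\end{proof}

\section{Application to volume estimates}\label{sec:proofs}

\subsection{Proof of Theorem \ref{th:main} and Corollary \ref{cor:main}}

Choose $\gamma$ as in Section~\ref{sec:gluing} and so small that $\Lambda=1+\gamma$ satisfies $\Lambda^n<1+\eta$. Let $R$ be small enough for Proposition~\ref{prop:finsler}, and such that $r_NR$ is less than the injectivity radius of $g_0$. Apply Lemma~\ref{lem:tubes} to $F_R$ with $\epsilon<\mu R$. We obtain a metric $g\geq g_0$ for which
$$
B_g(y,r_{k+1}R)\subset B_{F_R}(y,r_{k+1}R),\qquad B_{F_R}(y,(r_k-\mu)R)\subset B_g(y,r_kR).
$$
By \eqref{eq:pinch}, the $g_0$-volumes of these $F_R$-balls are bounded below by a positive number which depends neither on $y$ nor on $\epsilon$. For small $\epsilon$, Proposition~\ref{prop:finsler} and Lemma~\ref{lem:tubes}(c) thus give
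$$
\frac{\vol_gB_g(y,r_{k+1}R)}{r_{k+1}^n}\leq(1-\delta)\frac{\vol_gB_g(y,r_kR)}{r_k^n}
$$
for all $y$ and $k$, as well as $\vol(M,g)\leq(1+\eta)\vol(M,g_0)$.

Since $g\geq g_0$, a $\gtil$-ball of radius at most $r_NR$ in $\Mtil$ is contained in the concentric $\gtil_0$-ball of the same radius, on which the covering map is injective. So it has the same volume as its projection. This proves Theorem~\ref{th:main}.

For the corollary, apply the theorem to any metric $g_0$ on $M$, with $\eta=1$, $r_1=1/2$ and $r_2=1$. It provides a metric $g_1$ and a radius $R_1$ with $|\Btil(y,R_1)|\leq(1-\delta)2^n|\Btil(y,R_1/2)|$ for all $y$, where $\delta$ depends only on $n$. The metric $g=(R/R_1)^2g_1$ then satisfies
$$
\Scal_R\geq\frac{8(n+2)\delta}{R^2},\qquad\vol(M,g)=\frac{\vol(M,g_1)}{R_1^n}\,R^n.
$$
The last assertion of the corollary holds because $V_{hyp}(R)\geq2^nV_{hyp}(R/2)$. \qed

\subsection{Proof of Theorem \ref{th:product}}

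Write $M=M_1\times\dots\times M_k$ with $n=3k$, and choose a metric $g_\alpha$ on each factor. Apply Proposition~\ref{prop:finsler} in dimension $3$, with $r_1=1/2$, $r_2=1$ and a fixed $\gamma$. We get universal constants $\mu,\delta$ and, for all small $R$, a Finsler metric $F^\alpha_R$ on each $M_\alpha$. Equip $M$ with
$$
F(v_1,\dots,v_k)=\max_\alpha F_R^\alpha(v_\alpha).
$$
By parametrizing curves in the factors with constant speed, one sees that $d_F$ is the maximum of the distances in the factors. So $F$-balls are products of balls, and for the product measure
$$
|B_F(y,R)|\leq2^n(1-2\delta)^k\,|B_F(y,(\tfrac12-\mu)R)|\qquad\text{for all }y\in M.
$$
The metric $g_0=k^{-1}(g_1\oplus\dots\oplus g_k)$ satisfies $|v|\leq F(v)\leq\Lambda|v|$ for some $\Lambda$, and its volume is a constant multiple of the product measure. Take $R$ less than its injectivity radius and apply Lemma~\ref{lem:tubes} as in the previous proof. We obtain a Riemannian metric with
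$$
|\Btil(y,R)|\leq2^n(1-\delta)^k\,|\Btil(y,R/2)|\qquad\text{for all }y\in\Mtil.
$$
It remains to rescale and to set $c=-\frac13\log_2(1-\delta)$. \qed

\subsection{Proof of Theorem \ref{th:constant}}

The hyperbolic metric shows that $\beta_M(R)\leq1$, and Corollary~\ref{cor:main} gives $\beta_M(R)\leq C'_MR^n$.

For the lower bounds we may assume that $M$ is orientable. We use the following result of Besson, Courtois and Gallot \cite{BCG95}, valid for $n\geq3$. Let $\pi_1M$ act unitarily on $L^2(\partial\HH^n)$ by its action on half-densities. If $\Phi$ is an equivariant Lipschitz map from $\Mtil$ to the positive functions of norm one in $L^2(\partial\HH^n)$, then the volume of $M$ for the metric pulled back by $\Phi$ satisfies
\begin{equation}\label{eq:BCG}
\vol(\Phi)\geq\Big(\frac{(n-1)^2}{4n}\Big)^{n/2}\vol(M,hyp).
\end{equation}

Put $D=V_{hyp}(R)/V_{hyp}(R/2)$, and let $g$ be a metric such that $|\Btil(y,R)|\leq D|\Btil(y,R/2)|$ for all $y$. Given $s\in(0,1)$, set $\lambda=\frac2R\log(D/s^2)$ and
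$$
f_y(x)=\big(e^{-\lambda d_{\gtil}(y,x)/2}-e^{-\lambda R/2}\big)_+,\qquad I(y)=\int_{\Btil(y,R)}e^{-\lambda d_{\gtil}(y,x)}\,d\vol_{\gtil}(x).
$$
The assumption on $g$ gives
$$
I(y)\geq e^{-\lambda R/2}|\Btil(y,R/2)|\geq s^{-2}e^{-\lambda R}|\Btil(y,R)|.
$$
So $\|f_y\|_2\geq(1-s)\sqrt{I(y)}$ by the triangle inequality in $L^2$. On the other hand, $\int|\nabla_yf_y|^2\,d\vol_{\gtil}\leq\lambda^2I(y)/4$.

Identify $\Mtil$ with $\HH^n$, and let $p(x,\vartheta)$ be the Poisson kernel, normalized to have integral $1$ in $\vartheta\in\partial\HH^n$. Define
$$
\Phi_y(\vartheta)=\frac1{\|f_y\|_2}\Big(\int_{\Mtil}f_y(x)^2\,p(x,\vartheta)\,d\vol_{\gtil}(x)\Big)^{1/2}.
$$
This map is admissible in \eqref{eq:BCG}. By the Cauchy--Schwarz inequality, the trace with respect to $g$ of the metric pulled back by $\Phi$ is at most
$$
\frac{\int|\nabla_yf_y|^2\,d\vol_{\gtil}}{\|f_y\|_2^2}\leq\frac{\lambda^2}{4(1-s)^2}.
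$$
The inequality between arithmetic and geometric means then bounds $\vol(\Phi)$ by
$$
\Big(\frac{\lambda^2}{4n(1-s)^2}\Big)^{n/2}\vol(M,g).
$$
Comparing with \eqref{eq:BCG}, we find
$$
\beta_M(R)\geq\left(\frac{(n-1)(1-s)R}{2\log(D/s^2)}\right)^n.
$$
For $R\leq1$ the ratio $D$ is bounded in terms of $n$, and we take $s=1/2$. For $R\geq2$ we have $\log D\leq(n-1)R/2+C$ with $C$ depending only on $n$, and we take $s=1/R$. \qed

\subsection{Concluding remarks}

We end by locating these examples with respect to the known obstructions.

First, they are consistent with Guth's conjecture. In Lemma~\ref{lem:tubes} the tubes shorten distances while hardly changing the volume. The balls we construct are therefore not small: in the notation of Section~\ref{sec:models}, their volume is close to $(1+\gamma)^n|K|(r_kR)^n$, which exceeds the Euclidean value. The ratio of two volumes forgets this normalization, whereas Guth's notion depends on it.

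Secondly, the finite set of radii in Theorem~\ref{th:main} cannot be replaced by a whole interval $(0,R]$. If $|\Btil(y,r)|/r^n$ were non-increasing there for all $y$, the scalar curvature would be nonnegative, and this is impossible on a closed hyperbolic manifold \cite{GL83}. We do not know whether monotonicity on an interval $[R/C,R]$, with $C$ large in terms of $n$, has topological consequences. Our argument relies on resonance and does not apply to all the radii of such an interval at once.

Lastly, the dimension enters in an essential way through the factor $\binom{n-1}{2}$ in the constant $a$. For $n=2$ the area of a section is linear in its radius, and the wrinkles add nothing. It would be interesting to know whether the theorems of Chodosh and Vikman \cite{CV26} have a counterpart for the doubling ratio on surfaces.

\end{document}
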